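\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,cite}

\newcommand{\absent}{\mathbb{U}^\text{abs}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Short Proofs of the Absent-Receiver Bounds\\ for Pliable Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ong, Vellambi, Sadeghi, and Kliewer bounded the optimal broadcast rate of pliable index coding by counting the messages skipped in a decoding chain, and used the bound to solve every instance with at most four absent receivers. We give short, self-contained proofs of both results, valid for linear and non-linear codes over every finite field. For a given code, call a proper subset of the messages \emph{stuck} if knowing it and the codeword determines no further message. Stuck sets are absent receivers, they are closed under intersection, and a short code has a stuck set containing each small set of messages. The decoding-chain bound follows directly from these facts. For four absent receivers, one look at the maximal stuck sets replaces the original case analysis. The same facts give the known rates for nested absent receivers, and show that a code that saves $L$ transmissions needs at least $2^L-1$ absent receivers, with equality only if they are perfectly nested.
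\end{abstract}

\section{Introduction}

In index coding~\cite{BBJK}, a sender broadcasts a function of $m$ messages over a noiseless link. Every receiver already holds some of the messages, its side information, and must recover a prescribed one that it lacks. In pliable index coding~\cite{BF}, any message that it lacks will do. The optimal broadcast rate is the least number of transmissions that serves all receivers.

Pliability makes lower bounds awkward to prove, because a bound must hold however the code designer assigns messages to receivers. Ong, Vellambi, Sadeghi, and Kliewer~\cite{OVSK} approached this through the \emph{absent} receivers, namely the side-information sets that do not occur in the instance. Their paper has two principal results. The first is a general lower bound in terms of decoding chains with skipped messages~\cite[Thm.~1]{OVSK}. The second is the exact rate of all instances with up to four absent receivers~\cite[Cor.~3, Thms.~10 and~11]{OVSK}.

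The first result is proved there by passing to index coding, pruning a bipartite graph, and applying an acyclic-subgraph bound. The second draws on the first, on a look-ahead rule for choosing which message to skip, and on the rates of several special families. It ends in a case analysis, several levels deep, of the ways in which four sets can overlap.

\subsection{Contributions}

We reprove both results in full. Instead of steering a chain past the absent receivers, we fix a code and ask at which sets decoding comes to a halt. An intersection of two such sets is another one, so very few of the possible overlap patterns can occur.

\begin{itemize}
\item Lemma~\ref{lem:stuck} states three elementary properties of these \emph{stuck sets}. It is the only tool in our lower bounds. Theorem~\ref{thm:chain}, the decoding-chain bound, follows from it without graphs or results on index coding.

\item Theorem~\ref{thm:four} gives the rate for up to four absent receivers. Its proof uses only Lemma~\ref{lem:stuck} and the explicit code of Lemma~\ref{lem:code}, and treats all of these instances together.

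\item Theorem~\ref{thm:nested} and Corollaries~\ref{cor:extreme} and~\ref{cor:nested} recover the other theorems of~\cite{OVSK}. Along the way, Theorem~\ref{thm:count} gives a sharp bound in terms of the number of absent receivers, which we have not seen elsewhere.
\end{itemize}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:setup} fixes notation. Sections~\ref{sec:stuck} and~\ref{sec:other} contain the lower bounds, and Section~\ref{sec:app} the optimal rates. For the two principal results it suffices to read Sections~\ref{sec:setup}, \ref{sec:stuck}, \ref{sec:code}, and~\ref{sec:four}.

\section{Related Works}\label{sec:related}

Brahma and Fragouli~\cite{BF} introduced pliable index coding, and Song and Fragouli~\cite{SF} gave a polynomial-time construction of short linear codes. Liu and Tuninetti~\cite{LT} proved tight lower bounds, valid for non-linear codes, for classes of instances in which the presence of a receiver depends only on the size of its side information. Sowjanya, Subramanian, and Krishnan~\cite{SSK}, and later Sowjanya and Krishnan~\cite{SK}, derived lower bounds from nested collections of present receivers.

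The absent-receiver method began with Ong, Vellambi, and Kliewer~\cite{OVK}, was extended to four absent receivers in~\cite{OVKS}, and appears in its final form in~\cite{OVSK}. These papers rely on the acyclic-subgraph bound of Neely, Tehrani, and Zhang~\cite{NTZ}, which generalises that of Bar-Yossef et al.~\cite{BBJK}. They contain the only earlier proofs of the two results that we know of.

Several of our ingredients come from~\cite{OVSK}. The nested families are defined there, and our code is the one constructed there, with inessential changes. The counting step in Lemma~\ref{lem:stuck}(c) is the usual decoding-chain argument, which~\cite{OVSK} illustrates on an example before turning to graphs. The look-ahead rule~\cite[Lem.~7]{OVSK} exploits a present receiver that is an intersection of absent ones, and so is a forerunner of Lemma~\ref{lem:stuck}(b).

Closure operations are also well established in this area. Blasiak, Kleinberg, and Lubetzky~\cite{BKL} used closure under decoding to bound index-coding rates. Gadouleau~\cite{Gad} studied network coding through closure operators, including the operator that a code induces by functional dependence. Ours is that operator with the codeword supplied for free, and its formal properties are standard. Our contribution is to apply it to pliable codes, where its proper closed sets must be absent receivers, and to read the optimal rates off those sets.

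\section{Problem Setup}\label{sec:setup}

We keep the notation of~\cite{OVSK}. Write $[a:b]=\{a,\dotsc,b\}$. The sender holds $X=(X_1,\dotsc,X_m)\in\mathbb{F}_q^m$, and $X_A=(X_i:i\in A)$. A receiver is identified with its side information $H\subsetneq[1:m]$. An instance is a non-empty family $\mathbb{U}$ of \emph{present} receivers. The other proper subsets of $[1:m]$ are the \emph{absent} receivers, and they form the family $\absent$.

A \emph{decoding choice} $D$ assigns to each $H\in\mathbb{U}$ a message $D(H)\notin H$. A \emph{code} of length $\ell$ is an arbitrary map $\mathsf{E}:\mathbb{F}_q^m\to\mathbb{F}_q^\ell$, together with a decoding choice $D$, such that $X_{D(H)}$ is a function of $(\mathsf{E}(X),X_H)$ for every $H\in\mathbb{U}$. The optimal rate $\beta_q$ is the least length of a code, and $\beta=\inf_q\beta_q$. Sending $X$ itself shows that $\beta_q\le m$. Unless stated otherwise, results hold for every $q$, and hence also for $\beta$.

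\begin{definition}\label{def:nested}
Let $L\ge1$, and let $P_0,P_1,\dotsc,P_L$ partition $[1:m]$, where $P_1,\dotsc,P_L$ are non-empty and $P_0$ may be empty. For $Q\subseteq[1:L]$, put
\[
H_Q=P_0\cup\bigcup_{i\in Q}P_i .
\]
For $T\in[0:L-1]$, the family $\{H_Q:|Q|\le T\}$ is called \emph{$T$-truncated $L$-nested}. When $T=L-1$, it is also called \emph{perfectly $L$-nested}.
\end{definition}

In particular, a $1$-truncated $L$-nested family consists of a set $P_0$ and $L$ strictly larger sets that cover $[1:m]$ and meet pairwise in $P_0$.

\section{Lower Bounds Based on Stuck Sets}\label{sec:stuck}

\subsection{Stuck Sets}

Fix a code of length $\ell$. For $A\subseteq[1:m]$, let $\cl{A}$ be the set of all $i$ such that $X_i$ is a function of $(\mathsf{E}(X),X_A)$. Since functions compose,
\begin{equation}\label{eq:closure}
A\subseteq\cl{A},\qquad\text{and}\qquad
B\subseteq\cl{A}\ \Longrightarrow\ \cl{B}\subseteq\cl{A}.
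\end{equation}

\begin{definition}
A set $H$ is \emph{stuck} if $\cl{H}=H\ne[1:m]$.
\end{definition}

\begin{lemma}\label{lem:stuck}
For every code of length $\ell$:
\begin{enumerate}
\item[(a)] Every stuck set is an absent receiver.
\item[(b)] The intersection of two stuck sets is stuck.
\item[(c)] If $|A|<m-\ell$, then $\cl{A}$ is stuck.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) A present receiver $H$ has $D(H)\in\cl{H}\setminus H$.

(b) If $H$ and $H'$ are stuck, then \eqref{eq:closure} gives $\cl{H\cap H'}\subseteq\cl{H}\cap\cl{H'}=H\cap H'$.

(c) By \eqref{eq:closure}, $\cl{\cl{A}}=\cl{A}$. So, if $\cl{A}$ is not stuck, it equals $[1:m]$. The map $X\mapsto(\mathsf{E}(X),X_A)$ is then injective, which forces $q^m\le q^{\ell+|A|}$.
\end{IEEEproof}

\begin{example}
Let $m=6$, with absent receivers $\{3\}$, $\{1,2,3,4\}$, and $\{3,4,5,6\}$. This is the instance used in~\cite{OVSK} to illustrate the look-ahead rule. If $\ell\le4$, messages $1$ and $6$ each lie in a stuck set, so both of the larger sets are stuck. Then $\{3,4\}$ is stuck, although it is present. Hence $\beta_q\ge5$.
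\end{example}

\subsection{A Lower Bound via Decoding Chains}

A \emph{decoding chain} for a decoding choice $D$ starts from $C=\emptyset$ and adds one new message to $C$ at a time, until $C=[1:m]$. Each step either adds $D(B)$ for some present receiver $B\subseteq C$, or adds an arbitrary message, which is then said to be \emph{skipped}. Algorithm~1 of~\cite{OVSK} builds such chains, under the extra rule that $D(C)$ is added whenever $C$ is present. The next theorem therefore applies to all realisations of that algorithm.

\begin{theorem}\label{thm:chain}
For each decoding choice $D$, let $S_D$ be the set of skipped messages in any one decoding chain for $D$. Then
\[
\beta_q\ge m-\max_D|S_D|.
\]
\end{theorem}

\begin{IEEEproof}
Take an optimal code, and let $D$ be its decoding choice. By induction along the chain, $C\subseteq\cl{S_D}$ at every step. Indeed, a skipped message belongs to $S_D$, and if $B\subseteq C\subseteq\cl{S_D}$ is present, then $D(B)\in\cl{B}\subseteq\cl{S_D}$. Thus $\cl{S_D}=[1:m]$, and Lemma~\ref{lem:stuck}(c) gives $|S_D|\ge m-\beta_q$.
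\end{IEEEproof}

Choosing for each $D$ a realisation with the fewest skipped messages gives the optimised form $\beta_q\ge m-L^*$ stated in~\cite{OVSK}.

\section{Other Lower Bounds Based on Lemma~\ref{lem:stuck}}\label{sec:other}

\subsection{Nested Chains of Absent Receivers}

A \emph{nested chain} of length $L$ is a sequence $H_1\subsetneq\dotsb\subsetneq H_L$ of absent receivers. Let $L_\text{max}$ be the greatest length of a nested chain. Following~\cite{OVSK}, call an instance \emph{$L$-chain breakable}, for $L\ge2$, if every nested chain of length $L$ admits $k\in[1:L-1]$ and $a\notin H_k$ such that no nested chain of length $L-k$ begins with a superset of $H_k\cup\{a\}$.

\begin{theorem}\label{thm:nested}
Every instance has $\beta_q\ge m-L_\text{max}$. An $L$-chain breakable instance has $\beta_q\ge m-L+1$.
\end{theorem}

\begin{IEEEproof}
Suppose that a code has length $\ell\le m-L$, where $L\ge1$. For $j=1,\dotsc,L$ in turn, put $H_j=\cl{\{a_1,\dotsc,a_{j-1}\}}$, which is stuck by Lemma~\ref{lem:stuck}(c), and choose any $a_j\notin H_j$. Since $H_j\cup\{a_j\}\subseteq H_{j+1}$ for $j<L$, these sets form a nested chain. So $L\le L_\text{max}$, which proves the first bound.

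If the instance is $L$-chain breakable, take $k$ and $a$ for this chain. Repeat the construction with the same $a_1,\dotsc,a_{k-1}$ and with $a_k=a$. The last $L-k$ sets obtained form a nested chain that begins with a superset of $H_k\cup\{a\}$. This contradiction shows that no code has length at most $m-L$.
\end{IEEEproof}

\subsection{The Number of Absent Receivers}

\begin{theorem}\label{thm:count}
If $L\ge1$ and $|\absent|\le2^L-1$, then $\beta_q\ge m-L$. Equality holds if and only if $\absent$ is perfectly $L$-nested.
\end{theorem}

The proof is in the Appendix. We use this theorem only for parts (b) and (c) of Corollary~\ref{cor:nested}.

\section{Applications: Optimal Rates}\label{sec:app}

We now match the lower bounds with a single code. Table~\ref{tab} shows where each theorem of~\cite{OVSK} is recovered.

\begin{table}[t]
\centering
\caption{Correspondence with the results of~\cite{OVSK}}
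\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
Subject & In~\cite{OVSK} & Here\\
\midrule
Decoding chains & Thm.~1 & Thm.~\ref{thm:chain}\\
Nested chains & Thms.~2, 3 & Thm.~\ref{thm:nested}\\
Extreme cases, few nested pairs & Thms.~4--6 & Cor.~\ref{cor:extreme}\\
Nested families & Thms.~7--9, Lem.~8 & Cor.~\ref{cor:nested}\\
Up to four absent receivers & Cor.~3, Thms.~10, 11 & Thm.~\ref{thm:four}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{A Code for Nested Families}\label{sec:code}

\begin{lemma}\label{lem:code}
Suppose that $\absent$ contains a $T$-truncated $L$-nested family, and that $T\ge L-2$ or $q\ge L$. Then $\beta_q\le m-T-1$. In particular, $\beta_q\le m-1$ whenever $\absent\ne\emptyset$.
\end{lemma}

\begin{IEEEproof}
Let $r=L-T-1$. For each $i\in[1:L]$, pick one message $Z_i$ from $P_i$. Send
\begin{itemize}
\item the messages in $P_0$;
\item for each $i\in[1:L]$, the differences $X_j-Z_i$, where $X_j$ runs over the other messages in $P_i$;
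\item the $r$ sums $\sum_{i=1}^L\alpha_i^sZ_i$, for $0\le s<r$.
\end{itemize}
Here $\alpha_i^0=1$, and the $\alpha_i\in\mathbb{F}_q$ are chosen distinct if $r\ge2$, in which case $q\ge L$. The length is $m-L+r=m-T-1$.

A receiver that lacks a message of $P_0$, or holds some but not all of some $P_i$, decodes a new message from the first two items. Any other present receiver is $H_Q$ for some $Q\subsetneq[1:L]$ with $|Q|\ge T+1$. It lacks at least one and at most $r$ of the $Z_i$, and finds them from the sums by solving a Vandermonde system.

For the last claim, any single absent receiver $H$ is a $0$-truncated $1$-nested family with $P_0=H$.
\end{IEEEproof}

\subsection{Optimal Rates for Extreme Cases and Few Nested Pairs}

A \emph{nested pair} is a nested chain of length two.

\begin{corollary}\label{cor:extreme}
We have $\beta_q=m$ if and only if $\absent=\emptyset$. If $\absent\ne\emptyset$, and the absent receivers either do not cover $[1:m]$ or include at most one nested pair, then $\beta_q=m-1$.
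\end{corollary}

\begin{IEEEproof}
If $\beta_q\le m-1$, then $\cl{\emptyset}$ is stuck for an optimal code, so $\absent\ne\emptyset$. Lemma~\ref{lem:code} gives the converse. If $\beta_q\le m-2$, then the stuck sets cover $[1:m]$ by Lemma~\ref{lem:stuck}(c). So at least two of them are maximal, and the intersection of two maximal ones forms a nested pair with each.
\end{IEEEproof}

\subsection{Optimal Rates for Nested Absent Receivers}

A \emph{slightly imperfectly $L$-nested} family is obtained from a perfectly $L$-nested one by replacing one member $H$ with a set $\tilde H\subsetneq H$ that is not already a member.

\begin{corollary}\label{cor:nested}
\begin{enumerate}
\item[(a)] If $\absent$ is $T$-truncated $L$-nested, then $\beta=m-T-1$, and $\beta_q=m-T-1$ whenever $T\ge L-2$ or $q\ge L$.
\item[(b)] If $\absent$ is perfectly $L$-nested, then $\beta_q=m-L$, and adding any receiver to $\mathbb{U}$ strictly increases $\beta_q$.
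\item[(c)] If $\absent$ is slightly imperfectly $L$-nested with $L\ge2$, then $\beta_q=m-L+1$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
(a) Here $L_\text{max}=T+1$. Apply Theorem~\ref{thm:nested} and Lemma~\ref{lem:code}.

(b) The rate is the case $T=L-1$ of (a). Adding a receiver leaves $2^L-2$ absent receivers, so Theorem~\ref{thm:count} gives a rate greater than $m-L$.

(c) Every message lies in $2^L-1$ or $2^{L-1}-1$ members of a perfectly $L$-nested family, and both numbers are odd. After the replacement, a message of $H\setminus\tilde H$ lies in an even number of members. So $\absent$, which still has $2^L-1$ members, is not perfectly $L$-nested for any partition, and Theorem~\ref{thm:count} gives $\beta_q\ge m-L+1$. To attain this, send the code for the original family and one uncoded message outside $H$.
\end{IEEEproof}

\subsection{Optimal Rates for Up To Four Absent Receivers}\label{sec:four}

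\begin{theorem}\label{thm:four}
Suppose that $|\absent|\le4$. Then, for every $q$,
\[
\beta_q=
\begin{cases}
m, & \text{if $\absent=\emptyset$},\\
m-2, & \text{if $\absent$ contains a perfectly $2$-nested}\\
     & \text{or a $1$-truncated $3$-nested family},\\
m-1, & \text{otherwise}.
\end{cases}
\]
\end{theorem}

The two families in the middle case are the $1$-truncated $L$-nested families with $L=2$ and $L=3$. They have three and four members, respectively. So one or two absent receivers always give $m-1$, and three give $m-2$ exactly when they are perfectly $2$-nested.

\begin{IEEEproof}
The stated rates are achieved by uncoded transmission and by Lemma~\ref{lem:code}. For the lower bound, take a code of length $\ell$. By Lemma~\ref{lem:stuck}(a), it has at most four stuck sets. If $\ell\le m-1$, then $\cl{\emptyset}$ is stuck, so $\absent\ne\emptyset$. It remains to show that $\ell\le m-2$ forces both the middle case and $\ell=m-2$.

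Let $\ell\le m-2$, and let $M_1,\dotsc,M_L$ be the stuck sets that are maximal under inclusion. By Lemma~\ref{lem:stuck}(c), they cover $[1:m]$, so $L\ge2$. By Lemma~\ref{lem:stuck}(b), each $M_i\cap M_j$ with $i\ne j$ is a stuck set that is not maximal, so $L\le3$. All these intersections equal one set $P_0$: for $L=2$ there is only one intersection, and for $L=3$ there is room for only one more stuck set. Hence the absent receivers $P_0,M_1,\dotsc,M_L$ form a $1$-truncated $L$-nested family, with $P_i=M_i\setminus P_0$.

Finally, pick $a\in P_1$ and $b\in P_2$. No $M_i$ contains both, so $\cl{\{a,b\}}$ is not stuck. Lemma~\ref{lem:stuck}(c) gives $\ell\ge m-2$.
\end{IEEEproof}

\begin{remark}
Our statements differ from those printed in~\cite{OVSK} in three boundary cases, and each change is necessary.
\begin{enumerate}
\item Definition~\ref{def:nested} allows $L=m$. This affects Theorem~\ref{thm:four} only when $m=3$ and $\absent=\{\emptyset,\{1\},\{2\},\{3\}\}$. There the single transmission $X_1+X_2+X_3$ attains $m-2$.
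\item The second claim of Corollary~\ref{cor:extreme} assumes $\absent\ne\emptyset$, since otherwise the rate is $m$.
\item Corollary~\ref{cor:nested}(c) assumes $L\ge2$. For $L=1$, one receiver is absent, so the rate is $m-1$ rather than $m$.
\end{enumerate}
\end{remark}

\section{Summary}

The sets at which a pliable index code stops decoding are absent receivers, and they are closed under intersection. Together with one counting step, this proves the decoding-chain bound of~\cite{OVSK}, the classification for up to four absent receivers, and the rates for nested families. Lemma~\ref{lem:stuck} holds for any number of absent receivers. It would be interesting to know which larger intersection-closed families arise as the stuck sets of a code of a given length.

\appendix

\begin{IEEEproof}[Proof of Theorem~\ref{thm:count}]
If $\absent$ is perfectly $L$-nested, Lemma~\ref{lem:code} gives a code of length $m-L$. It remains to show that a code of length $\ell\le m-L$ forces $\ell=m-L$ and a perfectly $L$-nested $\absent$.

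Let $S$ be a minimal set with $\cl{S}=[1:m]$. By Lemma~\ref{lem:stuck}(c), $|S|\ge m-\ell\ge L$. We claim that
\begin{equation}\label{eq:trace}
\cl{Q}\cap S=Q\quad\text{for all }Q\subseteq S.
\end{equation}
Indeed, if some $s\in S\setminus Q$ were in $\cl{Q}$, then $S\subseteq\cl{S\setminus\{s\}}$, so $\cl{S\setminus\{s\}}=[1:m]$, contrary to minimality.

By \eqref{eq:trace}, the sets $\cl{Q}$ with $Q\subsetneq S$ are $2^{|S|}-1$ distinct stuck sets. As $|\absent|\le2^L-1$, we get $|S|=L$ and $\ell=m-L$, and these sets are all the absent receivers. Relabel the messages so that $S=[1:L]$.

For each message $j$, the set $\cl{\{j\}}$ is either stuck or $[1:m]$. It therefore equals $\cl{Q_j}$ for a unique $Q_j\subseteq S$. The set $A=\{j\}\cup(S\setminus Q_j)$ has $S\subseteq\cl{A}$, so $\cl{A}=[1:m]$. Lemma~\ref{lem:stuck}(c) gives $1+L-|Q_j|\ge L$, that is, $|Q_j|\le1$.

Put $P_0=\{j:Q_j=\emptyset\}$ and $P_i=\{j:Q_j=\{i\}\}$ for $i\in[1:L]$. These sets partition $[1:m]$, and $i\in P_i$ for $i\in[1:L]$. By \eqref{eq:closure} and \eqref{eq:trace}, for every $Q\subseteq S$,
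\[
j\in\cl{Q}\iff\cl{Q_j}\subseteq\cl{Q}\iff Q_j\subseteq Q .
\]
Hence $\cl{Q}=P_0\cup\bigcup_{i\in Q}P_i$, and $\absent$ is perfectly $L$-nested.
\end{IEEEproof}

\end{document}
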